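\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathrm{conv}}

\title{A Simple Construction of $(1+\eps)$-Spanners with Few Crossings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Sparsification and spanners}
\keywords{geometric spanner, edge crossing, greedy algorithm, empty polygon}

\begin{document}
\maketitle

\begin{abstract}
Luu and T\'oth recently proved that any $n$ points in the plane have a $(1+\eps)$-spanner with $O(n/\eps)$ edges and $O(\eps^{-3}\log\frac1\eps)$ crossings per edge, in which crossing edges differ in length by a factor of $O(\eps^{-2})$. We give a short, self-contained proof, based on one lemma about empty polygons and one greedy pass over the point pairs. The proof also removes the logarithm, and it reduces the total number of crossings from $\tilde O(n/\eps^4)$ to the optimal $O(n/\eps^3)$. With a different polygon, the same algorithm achieves $O(\eps^{-5/2})$ crossings per edge and length ratio $O(\eps^{-3/2})$, which are optimal as well.
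\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ points in the plane, and let $0<\eps\leq 1$. A straight-line graph on $S$ is a \emph{$(1+\eps)$-spanner} if any two points $s,t\in S$ are joined by a path whose length is at most $1+\eps$ times their Euclidean distance $|st|$. Two distinct edges \emph{cross} if their relative interiors meet. Spanners with $O(n/\eps)$ edges go back to Clarkson~\cite{Clarkson87} and Keil~\cite{Keil88}, and some point sets need that many edges~\cite{LeS19}. The monograph~\cite{NS07} covers the classical constructions.

For small $\eps$, crossings cannot be avoided: the corners of a square already force both diagonals. Eppstein and Khodabandeh~\cite{EppsteinK21} showed that for fixed $\eps$ the greedy spanner has $O(n)$ crossings, although a single edge may take part in $\Omega(n)$ of them. Luu and T\'oth~\cite{LuuT26} were the first to bound the number of crossings on every edge by a function of $\eps$. Their spanner has $O(n/\eps)$ edges, $O(\eps^{-3}\log\frac1\eps)$ crossings per edge, and $O(n\,\eps^{-4}\log\frac1\eps)$ crossings in total, and its crossing edges have length ratio $O(\eps^{-2})$. For the last three quantities they gave worst-case lower bounds of $\Omega(\eps^{-5/2})$, $\Omega(n/\eps^3)$, and $\Omega(1/\eps)$, respectively, and they asked to close the gaps. We are not aware of another proof of their theorem.

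\subsection{Our Results}
\label{ssec:results}

Our main contribution is a simpler proof of the theorem of Luu and T\'oth, in a somewhat stronger form.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, every set of $n$ points in the plane has a $(1+\eps)$-spanner with $O(n/\eps)$ edges, $O(\eps^{-3})$ crossings on each edge, and $O(n/\eps^3)$ crossings in total, in which any two crossing edges have length ratio $O(\eps^{-2})$.
\end{theorem}

\Cref{sec:spanner,sec:stretch,sec:crossing} contain the entire proof, which relies on no earlier result about spanners. The planar separator theorem~\cite{LiptonT79}, applied to the planarization, then gives a balanced separator of size $O(\eps^{-3/2}\sqrt n)$.

The other two technical sections are not needed for \Cref{thm:main}. In \Cref{sec:tight}, we change the shape of one polygon and obtain $O(\eps^{-5/2})$ crossings per edge and length ratio $O(\eps^{-3/2})$ (\Cref{thm:tight}). In \Cref{sec:LB}, we raise the lower bound for the ratio to $\Omega(\eps^{-3/2})$ (\Cref{pro:ratio}). Together, these results close all three gaps.

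\subsection{Empty Regions and Greedy Spanners}
\label{ssec:related}

Empty convex regions have been used to define spanner edges since the work of Chew~\cite{Chew89}. The key idea of Luu and T\'oth~\cite{LuuT26}, which we keep, is to enclose every edge in an empty region whose ends are regular polygons with sides in $\Theta(1/\eps)$ fixed directions. We also follow them in two steps of the analysis: ruling out a short edge that cuts off a single corner of such a region, and counting edges by the area of a Minkowski sum.

We select edges in the manner of the gap-greedy algorithm of Arya and Smid~\cite{AryaS97} (see also~\cite{GaoZ09}), which skips a pair when a similar edge is already present. The induction for the stretch and the angular argument for the number of edges are standard~\cite{NS07}. Charging each crossing to the shorter of its two edges is taken from Eppstein and Khodabandeh~\cite{EppsteinK21}.

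\subsection{Technical Highlights}
\label{ssec:highlights}

The construction in~\cite{LuuT26} replaces the edges of a $\Theta$-graph, overlays three rotated copies of the result, and prunes the union by means of exclusion rectangles. Much of the proof tracks coordinates through these stages. We use none of the three stages. Instead, for a pair $s,t$, we pull the apex of a narrow cone backwards from $s$ along the line $st$, for as long as the cone has a long empty portion between $s$ and $t$. When it can go no further, this portion is bounded by a point of $S$ at each end, and we join these two points (\Cref{lem:region}). The resulting empty region has two useful features.

First, the segment $st$ runs through the middle of the region, and no segment spanned by $S$ can end inside it. So a segment that follows $st$ closely at the center of the region must follow it from end to end, and can use the same edge. A greedy choice therefore keeps similar edges apart (\Cref{lem:packing}), and the stretch analysis needs only the triangle inequality (\Cref{lem:stretch}).

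Second, \emph{all} sides of the region have one of the fixed directions, including the two long sides. This reduces the bound on the length ratio to a statement about an empty parallelogram (\Cref{lem:ratio}).

\section{Lower Bound}
\label{sec:LB}

Luu and T\'oth observed that an empty disk at the end of an edge does not keep short edges from crossing it. We show that a crossing of this kind can be forced.

\begin{proposition}\label{pro:ratio}
For every $\eps\in(0,\frac1{16}]$, there is a point set all of whose $(1+\eps)$-spanners contain two crossing edges with length ratio $\Omega(\eps^{-3/2})$.
\end{proposition}
\begin{proof}
Let $m=\lfloor 1/(2\sqrt\eps)\rfloor$ and $\theta=\pi/(2m)$, so that $\pi\sqrt\eps\leq\theta\leq2\pi\sqrt\eps$. Take $q=(1,0)$ and the points $z_i=3\eps\,(-\cos i\theta,\sin i\theta)$ for $-m\leq i\leq m$. They are in strictly convex position, and the smallest distance among them is $\eta=6\eps\sin\frac\theta2$.

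For $|i|<m$, we have $|z_{i-1}z_{i+1}|=2\eta\cos\frac\theta2<2\eta/(1+\eps)$, because $\sec\frac\theta2>1+\theta^2/8>1+\eps$. Any path with two or more edges has length at least $2\eta$, so $z_{i-1}z_{i+1}$ is an edge of every $(1+\eps)$-spanner.

A path from $q$ to $z_0$ through $z_m$ or $z_{-m}$ has length at least $1+3\sqrt2\,\eps>(1+\eps)(1+3\eps)=(1+\eps)|qz_0|$. Hence the spanner also has an edge $qz_i$ with $|i|<m$. This edge has length at least $1$, and it crosses $z_{i-1}z_{i+1}$, whose length is $O(\eps^{3/2})$.
\end{proof}

\section{Spanner Construction}
\label{sec:spanner}

Let $k$ be the smallest even positive integer such that $\alpha=\pi/k$ is at most $\eps/40$, and let $\delta=\alpha/21$. Both $\alpha$ and $\delta$ are $\Theta(\eps)$. A line or vector is \emph{canonical} if its angle with a fixed reference direction is a multiple of $\alpha$. A closed halfplane or convex polygon is \emph{canonical} if it is bounded by canonical lines. We choose the reference direction so that no canonical line contains two points of $S$. A set is \emph{empty} if its interior contains no point of $S$. We write $o$ for the origin, and $B(z,r)$ for the closed disk with center $z$ and radius $r$.

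\subsection{An Empty Polygon along Every Segment}
\label{ssec:region}

\begin{lemma}\label{lem:region}
For any two distinct points $s,t\in S$, there exist a segment $pq\subseteq st$ of length $\ell>0$, an empty canonical polygon $R$, and points $a,b\in S\cap R$ such that
\begin{enumerate}[(a)]
\item $|sp|,|sq|\leq 2\ell$;
\item $|ap|,|bq|\leq 3\alpha\ell$;
\item $R$ contains the $\delta\ell$-neighborhood of $pq$; and
\item $R$ has $2k$ sides, each of length at least $\alpha^2\ell/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a polygon in a cone.}
Let $v$ be the unit vector pointing from $s$ to $t$, and let $u$ be a canonical unit vector closest to $v$, so that $|u-v|\leq\alpha/2$. Let $D$ be the canonical regular $2k$-gon circumscribed about $B(u,\sin\alpha)$. Its sides have length $4\sin^2\frac\alpha2\geq\frac78\alpha^2$, and its circumradius is $2\sin\frac\alpha2\leq\alpha$. Hence
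\begin{equation}\label{eq:D}
B(v,\alpha/3)\subseteq D\subseteq B(v,3\alpha/2).
\end{equation}
The two tangents from $o$ to $B(u,\sin\alpha)$ make angle $\alpha$ with $u$. They are canonical, so each contains a side of $D$. Thus $\conv(\{o\}\cup D)$ is a canonical polygon.

\smallskip\noindent
\emph{Step 2: pulling the apex back.}
For $\tau,\mu\geq0$, let
\[
D(\tau,\mu)=s-\tau v+\mu D .
\]
If $\mu>0$, this polygon contains $s+(\mu-\tau)v$ in its interior. That point moves from $s$ to $t$ as $\mu$ traverses the interval $I_\tau=[\tau,\tau+|st|]$.

Call a pair $(\tau,\lambda)$ of nonnegative reals \emph{feasible} if $[\lambda,2\lambda]\subseteq I_\tau$ and $D(\tau,\mu)$ is empty for all $\mu\in[\lambda,2\lambda]$. These conditions are closed and imply $\tau\leq\lambda\leq|st|$, so the feasible pairs form a compact set. The pair $(\tau,2\tau)$ is feasible for small $\tau>0$, because its polygons miss $s$ and shrink to $s$ as $\tau\to0$. Fix a feasible pair $(\tau,\lambda)$ with $\tau$ maximum. Then $\tau>0$.

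Call $\mu\in I_\tau$ \emph{blocked} if the closed polygon $D(\tau,\mu)$ contains a point of $S$. The blocked values form a closed set that includes both endpoints of $I_\tau$. Moreover, \emph{every interval $[\mu,2\mu]\subseteq I_\tau$ contains a blocked value}. Otherwise, this interval would lie in the interior of $I_\tau$, and the union of its polygons would be a compact set disjoint from $S$. Both properties survive a small increase of $\tau$, contrary to maximality.

Let $\lambda_1$ be the largest blocked value with $\lambda_1\leq\lambda$, and let $\lambda_2$ be the smallest blocked value with $\lambda_2\geq2\lambda$. By the previous paragraph, $\lambda_1\geq\lambda/2$ and $\lambda_2\leq4\lambda$, so $2\leq\lambda_2/\lambda_1\leq8$. Choose $a\in S\cap D(\tau,\lambda_1)$ and $b\in S\cap D(\tau,\lambda_2)$, and let
\[
R=\bigcup_{\lambda_1\leq\mu\leq\lambda_2}D(\tau,\mu)
 \;=\; s-\tau v+\lambda_1D+(\lambda_2-\lambda_1)\,\conv(\{o\}\cup D).
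\]
In a Minkowski sum of convex polygons, sides with the same outer normal add up. So $R$ is a canonical $2k$-gon, and each of its sides is at least as long as the corresponding side of $\lambda_1D$. The interiors of the polygons $D(\tau,\mu)$ with $\lambda_1<\mu<\lambda_2$ cover the interior of $R$, since their union is open and convex and has closure $R$. Each such $\mu$ is unblocked or lies in $[\lambda,2\lambda]$. Therefore $R$ is empty.

\smallskip\noindent
\emph{Step 3: the segment $pq$.}
Let $p=s+(\lambda_1-\tau)v$ and $q=s+(\lambda_2-\tau)v$. Then $\ell=\lambda_2-\lambda_1$, and so $\ell/7\leq\lambda_1<\lambda_2\leq2\ell$. These inequalities give (a) and (d), and together with \eqref{eq:D} they give (b) and (c).
\end{proof}

We call $pq$ the \emph{axis}, $\ell$ the \emph{size}, and $R$ the \emph{region} of the edge $ab$. By (b), size and length nearly agree: $(1-6\alpha)\ell\leq|ab|\leq(1+6\alpha)\ell$.

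\subsection{Greedy Selection}
\label{ssec:greedy}

An edge with axis $pq$ and size $\ell$ \emph{covers} a pair of points $s,t\in S$ if the segment $st$ meets both open disks of radius $\delta\ell$ centered at $p$ and $q$.

\subparagraph{Construction.}
Start with the graph $H=(S,\emptyset)$. Process the pairs of distinct points of $S$ by nondecreasing distance, each with an arbitrary orientation $(s,t)$. If no edge of $H$ covers $(s,t)$, insert the edge $ab$ given by \Cref{lem:region}, and call $(s,t)$ its \emph{parent}.

\medskip
An edge covers its parent, so in the end every pair is covered. If the same segment is inserted more than once, each copy keeps its own axis and region, and our upper bounds count all copies.

\begin{lemma}\label{lem:edges}
The graph $H$ has $O(n/\delta)$ edges.
\end{lemma}
\begin{proof}
Let $(s,t)$ and $(s,t')$ be parents, processed in this order, and let the edge inserted for $(s,t)$ have axis $pq$ and size $\ell$. Since $|st'|\geq|st|$, the segment $st'$ contains points at distances $|sp|$ and $|sq|$ from $s$. If $\angle tst'<\delta/2$, then by (a) these points are less than $\delta\ell$ away from $p$ and $q$, respectively, so $(s,t')$ was already covered. Hence $\angle tst'\geq\delta/2$, and each $s\in S$ is the first point of at most $4\pi/\delta$ parents.
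\end{proof}

\section{Stretch Analysis}
\label{sec:stretch}

\begin{lemma}\label{lem:stretch}
The graph $H$ is a $(1+\eps)$-spanner for $S$.
\end{lemma}
\begin{proof}
We find a short $st$-path by induction on $|st|$; the case $s=t$ is trivial. Let $ab$ be an edge that covers $(s,t)$, with axis $pq$ and size $\ell$. Choose $p',q'\in st$ with $|pp'|,|qq'|<\delta\ell$. After exchanging $s$ and $t$ if necessary, the points $s,p',q',t$ occur in this order. Then $|sp'|+|q't|=|st|-|p'q'|\leq|st|-\ell+2\delta\ell$, and the triangle inequality gives
\begin{equation}\label{eq:detour}
|sa|+|ab|+|bt|-|st|\;\leq\;4\delta\ell+\big(|pa|+|ab|+|bq|-\ell\big).
\end{equation}
By (b), the right-hand side is at most $4\delta\ell+12\alpha\ell\leq13\alpha\ell\leq20\alpha|ab|\leq\frac\eps2|ab|$. Consequently,
\[
|sa|+|bt|\leq|st|-\left(1-\tfrac\eps2\right)|ab|<|st| ,
\]
and the induction hypothesis applies to $(s,a)$ and $(b,t)$. Joining the two resulting paths by the edge $ab$, we travel from $s$ to $t$ with total length at most
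\[
(1+\eps)|st|-(1+\eps)\left(1-\tfrac\eps2\right)|ab|+|ab|\leq(1+\eps)|st| .\qedhere
\]
\end{proof}

\section{Crossing Analysis}
\label{sec:crossing}

Let $ab$ be an edge with region $R$. Since $ab$ is not canonical, it does not lie in a side of $R$, so its relative interior lies in the interior of $R$. In particular, no edge passes through a point of $S$, and crossing edges are never collinear. An edge $cd$ that crosses $ab$ meets the interior of $R$ but cannot end there. We record the consequence.

\begin{observation}\label{obs:chord}
If an edge $cd$ crosses an edge $ab$ with region $R$, then the line through $c$ and $d$ strictly separates $a$ from $b$, and its intersection with $R$ is contained in the segment $cd$.
\end{observation}

\begin{lemma}\label{lem:ratio}
If an edge $cd$ crosses an edge $ab$ with region $R$, then $cd$ is at least as long as the shortest side of $R$. Hence, by (d), $|ab|/|cd|=O(\alpha^{-2})$.
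\end{lemma}
\begin{proof}
Write $d-c=\xi_1u_1+\xi_2u_2$, where $u_1,u_2$ are consecutive canonical unit vectors and $\xi_1,\xi_2>0$. Let $P=c+[0,\xi_1]u_1+[0,\xi_2]u_2$, a parallelogram with diagonal $cd$. A linear function that is constant on a canonical line cannot have opposite signs at $u_1$ and $u_2$, so its maximum over $P$ is attained at $c$ or $d$. Thus $P$ lies in every canonical halfplane that contains $c$ and $d$. In particular, $P$ lies in the region of $cd$, so $P$ is empty. Each side of $P$ lies on a canonical line through $c$ or $d$, and we conclude that $P\cap S=\{c,d\}$.

By \Cref{obs:chord}, $cd$ contains a chord of $R$, which splits the boundary of $R$ into two arcs. One arc has at most $k$ vertices of $R$ in its relative interior. It consists of $j$ segments, where $2\leq j\leq k+1$, and it turns by $\alpha$ at each vertex. Orient this arc from the end closer to $c$ to the end closer to $d$.

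If $j=2$, the two segments have consecutive canonical directions and their vector sum has the direction of $d-c$. So their directions are $u_1$ and $u_2$, and the triangle that the chord cuts off from $R$ lies in $P$. This triangle contains $a$ or $b$, which contradicts $P\cap S=\{c,d\}$.

Hence $j\geq3$, and segment number $\lceil j/2\rceil$ is an entire side of $R$. Since $k$ is even, it makes an angle of at most $\lfloor j/2\rfloor\alpha\leq\pi/2$ with every segment of the arc. Projecting the arc onto the direction of this side shows that the chord is at least as long as the side.
\end{proof}

\subparagraph{Counting crossings.}
We first count the edges of one scale that meet a given segment.

\begin{lemma}\label{lem:packing}
For every segment $g$ and every $L>0$, the number of edges of $H$ that meet $g$ and have size in $[L,2L)$ is $O\big(\delta^{-2}(\alpha+|g|/L)\big)$.
\end{lemma}
\begin{proof}
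Split the edges of size in $[L,2L)$ into $O(1/\delta)$ classes such that, in a suitably rotated coordinate system for each class, all axes of the class have slopes in $[-\delta/4,\delta/4]$. Fix a class, and tile the plane with rectangles of width $L/4$ and height $\delta L/4$. We claim that no two edges of the class have the midpoints of their axes in the same tile.

Suppose that $e$ and $e'$ do, with midpoints $m$ and $m'$, and that $e$ was inserted first. Let $e$ have axis $pq$ and size $\ell$, and let $(s',t')$ be the parent of $e'$. The segment $s't'$ contains the axis of $e'$. At $x(m')$, the vertical distance between the lines $pq$ and $s't'$ is at most $\frac{\delta L}4+\frac\delta4\cdot\frac L4=\frac5{16}\delta L$. The value $x(m')$ lies between $x(p)$ and $x(q)$, and within $\frac54L$ of both. So at $x(p)$ and at $x(q)$, the vertical distance is at most
\[
\tfrac5{16}\,\delta L+\tfrac\delta2\cdot\tfrac54L<\delta\ell .
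\]
Thus the \emph{line} $s't'$ meets the open disks of radius $\delta\ell$ centered at $p$ and $q$, and the point $m'\in s't'$ lies in the open $\delta\ell$-neighborhood $N$ of $pq$. The set $N$ is convex, and by (c) it contains neither $s'$ nor $t'$. Hence the \emph{segment} $s't'$ contains the whole intersection of its line with $N$, so it meets both disks. Then $e$ covers $(s',t')$, and $e'$ would not have been inserted. This proves the claim.

By (b), every edge of the class lies within distance $O(\alpha L)$ of its axis. Since $\delta\leq\alpha$, it lies in an $O(L)\times O(\alpha L)$ box centered at the midpoint of the axis. If the edge meets $g$, the tile of that midpoint is therefore contained in $g+M$, where $M$ is a fixed $O(L)\times O(\alpha L)$ box centered at $o$. The area of $g+M$ is $O(\alpha L^2+|g|L)$. Divide by the area $\delta L^2/16$ of a tile, and multiply by the number of classes.
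\end{proof}

\begin{lemma}\label{lem:crossings}
The graph $H$ has $O(\eps^{-3})$ crossings on each edge, and $O(n/\eps^3)$ crossings in total.
\end{lemma}
\begin{proof}
Fix an edge $ab$ with axis $pq$, size $\ell$, and region $R$. By \Cref{lem:ratio}, the edges that cross $ab$ have sizes between $\Omega(\alpha^2\ell)$ and $O(\ell/\alpha^2)$. These sizes fall into $O(\log\frac1\alpha)$ ranges $[L,2L)$, where $L$ is a power of $2$. Sum \Cref{lem:packing} over these ranges. The terms $\alpha$ contribute $O(\alpha\log\frac1\alpha)=O(1)$, and the terms $|g|/L$ form a geometric series. So for every segment $g$ and every $L_0>0$, the number of edges that cross $ab$, meet $g$, and have size at least $L_0$ is
\begin{equation}\label{eq:count}
O\big(\delta^{-2}(1+|g|/L_0)\big).
\end{equation}

The polygonal path $(a,p,q,b)$ lies in $R$, so by \Cref{obs:chord} every edge that crosses $ab$ meets $ap$, $pq$, or $qb$. For $g=ap$ and $g=qb$, apply \eqref{eq:count} with $|g|\leq3\alpha\ell$ and $L_0=\Omega(\alpha^2\ell)$. An edge that meets $pq$ has length at least $2\delta\ell$ by (c), so for $g=pq$ we may take $L_0=\Omega(\delta\ell)$. Each of the three counts is $O(\eps^{-3})$.

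For the total, charge each crossing to the edge of smaller size, breaking ties arbitrarily. By \eqref{eq:count} with $g=ab$ and $L_0=\ell$, each of the $O(n/\delta)$ edges is charged $O(\delta^{-2})$ times.
\end{proof}

\Cref{lem:edges,lem:stretch,lem:ratio,lem:crossings} complete the proof of \Cref{thm:main}.

\section{Tight Bounds}
\label{sec:tight}

A longer and wider polygon $D$ lets us work with only $\Theta(1/\sqrt\eps)$ canonical directions.

\begin{theorem}\label{thm:tight}
\Cref{thm:main} remains true with $O(\eps^{-5/2})$ crossings on each edge and length ratio $O(\eps^{-3/2})$.
\end{theorem}

In this section, $k$ is the smallest even positive integer such that $\alpha=\pi/k\leq\gamma\sqrt\eps$, where $\gamma>0$ is a small absolute constant, and $\delta=\alpha^2/40=\Theta(\eps)$. The constants hidden in the next lemma do not depend on $\gamma$.

\begin{lemma}\label{lem:region2}
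For these values of $\alpha$ and $\delta$, \Cref{lem:region} holds with (b) and (d) replaced by the following properties:
\begin{description}
\item[(b$'$)] $|ab|=\Theta(\ell)$, $|pa|+|ab|+|bq|\leq\ell+O(\alpha^2\ell)$, and $a,b$ lie within distance $O(\alpha\ell)$ of $pq$;
\item[(d$'$)] $R$ has $2k$ sides, each of length $\Omega(\alpha^3\ell)$;
\item[(e$'$)] if a chord of $R$ of length $L$ crosses $ab$ at $z$, then $\min\{|za|,|zb|\}=O\big(\alpha^2\ell+L^2/(\alpha^2\ell)\big)$.
\end{description}
\end{lemma}
\begin{proof}
\emph{Step 1.} Define $u$ and $v$ as before, and use coordinates in which $v=(1,0)$. Consider the ellipse
\[
\mathcal E=\big\{(x,y):y^2\leq\alpha^2(x-\tfrac34)(\tfrac54-x)\big\}
\]
with tips $f_1=(\frac34,0)$ and $f_2=(\frac54,0)$. Let $X=\mathcal E\cup B(u,\sin\alpha)$, and let $D$ be the intersection of all canonical halfplanes that contain $X$. The two tangents from $o$ to $B(u,\sin\alpha)$ make angles of at least $\alpha/2$ with $v$, so $\mathcal E$ lies between them. Hence $\conv(\{o\}\cup D)$ is again canonical.

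The smallest radius of curvature of $\mathcal E$ is $\alpha^2/4$, so every supporting line of $X$ touches a disk of this radius contained in $X$. The canonical $2k$-gon circumscribed about such a disk lies in $D$. It follows that $D$ has $2k$ sides, each of length at least $\alpha^3/4$.

We claim that every $z\in D$ satisfies
\begin{equation}\label{eq:tips}
|f_1z|\leq x(z)-\tfrac34+O(\alpha^2)\qquad\text{and}\qquad|zf_2|\leq\tfrac54-x(z)+O(\alpha^2).
\end{equation}
For $z=(x,y)\in X\setminus\{f_1\}$, we have $|f_1z|-(x-\frac34)\leq y^2/(2x-\frac32)\leq9\alpha^2$. So for every unit vector $v'$, the inequality $(z-f_1)\cdot(v'-v)\leq9\alpha^2$ holds on $X$. If $v'$ is the mirror image of $v$ in a canonical line through $o$, then $v'-v$ is orthogonal to that line, and the inequality extends to $D$. These mirror images are spaced at angles $2\alpha$. Given $z\in D$, choose one within angle $\alpha$ of $z-f_1$ to obtain $|f_1z|\cos\alpha\leq x(z)-\frac34+9\alpha^2$. As $D$ has diameter $O(1)$, the first inequality in \eqref{eq:tips} follows. The second is proved in the same way. In particular, on $D$ we have $\frac34-O(\alpha^2)\leq x(z)\leq\frac54+O(\alpha^2)$ and $|y(z)|=O(\alpha)$.

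\smallskip\noindent
\emph{Step 2} of \Cref{lem:region} applies without change, since $v$ is interior to $D$ and $D$ lies in the halfplane $x>\frac12$. Translate so that $s-\tau v=o$. We obtain an empty canonical polygon $R=\conv(\lambda_1D\cup\lambda_2D)$ and points $a\in S\cap\lambda_1D$ and $b\in S\cap\lambda_2D$, where $2\leq\lambda_2/\lambda_1\leq8$.

\smallskip\noindent
\emph{Step 3.} Let $p=\lambda_1(\frac34+\frac{\alpha^2}4,0)$ and $q=\lambda_2(\frac54-\frac{\alpha^2}4,0)$. Then $\lambda_1\leq\ell\leq10\lambda_1$, which gives (d$'$). The disks of radius $\alpha^2\lambda_1/4\geq\delta\ell$ centered at $p$ and $q$ lie in $\lambda_1\mathcal E$ and $\lambda_2\mathcal E$, respectively, which gives (c). So $pq$ contains neither $s$ nor $t$. It contains $\lambda_1v\in st$, hence $pq\subseteq st$. Now $|sp|\leq x(p)\leq\ell$ gives (a).

Next, $x(b)-x(a)\geq\frac34\lambda_2-\frac54\lambda_1-O(\alpha^2\ell)=\Omega(\ell)$. Thus $ab$ has slope $O(\alpha)$, and $|ab|\leq x(b)-x(a)+O(\alpha^2\ell)$. By \eqref{eq:tips}, we also have $|pa|\leq x(a)-x(p)+O(\alpha^2\ell)$ and $|bq|\leq x(q)-x(b)+O(\alpha^2\ell)$. The sum of these three inequalities, together with the bounds on the coordinates in $D$, gives (b$'$).

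For (e$'$), let $h=\min\{|za|,|zb|\}=O(\ell)$. We may assume that $h$ exceeds a large constant multiple of $\alpha^2\ell$. Then $\frac34\lambda_1+\frac h2\leq x(z)\leq\frac54\lambda_2-\frac h2$. By the equation of $\mathcal E$, the vertical line through $z$ meets $\conv(\lambda_1\mathcal E\cup\lambda_2\mathcal E)\subseteq R$ in a segment of length $\Omega(\alpha\sqrt{h\ell})$. So this line contains a point $w\in R$ with $|zw|=\Omega(\alpha\sqrt{h\ell})$. The chord enters the triangle $awb\subseteq R$ at $z$, and must reach $aw$ or $wb$. The angles $\angle azw$ and $\angle wzb$ are less than $2\pi/3$, so both of these sides are at distance at least $\frac12\min\{h,|zw|\}$ from $z$. Since $h\geq\alpha\sqrt{h\ell}$, we get $L=\Omega(\alpha\sqrt{h\ell})$, that is, $h=O(L^2/(\alpha^2\ell))$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:tight}]
Run the construction of \Cref{ssec:greedy} with \Cref{lem:region2}. \Cref{lem:edges} uses only (a), so there are $O(n/\eps)$ edges. By (b$'$), the right-hand side of \eqref{eq:detour} is $O(\alpha^2)|ab|$. This is at most $\frac\eps2|ab|$ for small $\gamma$, so \Cref{lem:stretch} holds. \Cref{obs:chord} and the first statement of \Cref{lem:ratio} are unaffected, and (d$'$) gives length ratio $O(\alpha^{-3})=O(\eps^{-3/2})$. The proof of \Cref{lem:packing} holds with (b$'$) in place of (b). There are still $O(\log\frac1\alpha)$ relevant ranges of sizes, so \eqref{eq:count} and the total of $O(n/\eps^3)$ crossings follow as before.

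Finally, fix an edge $ab$ of size $\ell$. By \eqref{eq:count}, it crosses $O(\delta^{-2}/\alpha)$ edges of size at least $\alpha\ell$. Any other edge that crosses $ab$ has size in $[L,2L)$ for some power $L$ of $2$ with $\Omega(\alpha^3\ell)\leq L\leq\alpha\ell$. By (e$'$), it meets one of the two end segments of $ab$ of length $O(\alpha^2\ell+L^2/(\alpha^2\ell))$. By \Cref{lem:packing}, the number of these edges is
\[
\sum_L O\left(\delta^{-2}\left(\alpha+\frac{\alpha^2\ell}{L}+\frac{L}{\alpha^2\ell}\right)\right)=O(\delta^{-2}/\alpha).
\]
Since $\delta^{-2}/\alpha=\Theta(\eps^{-5/2})$, the theorem follows.
\end{proof}

\section{Outlook}
\label{sec:outlook}

\Cref{thm:tight}, \Cref{pro:ratio}, and the lower bounds in~\cite{LuuT26} determine, up to constant factors, the worst-case number of crossings, number of crossings per edge, and length ratio, for small $\eps$ and large $n$. We have not tried to optimize the running time. It is polynomial, because each point of $S$ rules out an open convex polygonal region of pairs $(\tau,\lambda)$ in \Cref{lem:region}. Can a spanner with the same bounds be computed in $O(n\log n)$ time for fixed $\eps$? Can it also have weight within a constant factor of the minimum spanning tree?

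\begin{thebibliography}{10}

\bibitem{AryaS97}
Sunil Arya and Michiel Smid.
Efficient construction of a bounded-degree spanner with low weight.
\emph{Algorithmica}, 17(1):33--54, 1997.

\bibitem{Chew89}
L.~Paul Chew.
There are planar graphs almost as good as the complete graph.
\emph{J. Comput. Syst. Sci.}, 39(2):205--219, 1989.

\bibitem{Clarkson87}
Kenneth~L. Clarkson.
Approximation algorithms for shortest path motion planning.
In \emph{Proc. 19th STOC}, pages 56--65, 1987.

\bibitem{EppsteinK21}
David Eppstein and Hadi Khodabandeh.
On the edge crossings of the greedy spanner.
In \emph{Proc. 37th SoCG}, volume 189 of \emph{LIPIcs}, pages 33:1--33:17, 2021.

\bibitem{GaoZ09}
Jie Gao and Dengpan Zhou.
The emergence of sparse spanners and greedy well-separated pair decomposition.
arXiv:0905.2605, 2009.

\bibitem{Keil88}
J.~Mark Keil.
Approximating the complete Euclidean graph.
In \emph{Proc. 1st SWAT}, volume 318 of \emph{LNCS}, pages 208--213, 1988.

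\bibitem{LeS19}
Hung Le and Shay Solomon.
Truly optimal Euclidean spanners.
In \emph{Proc. 60th FOCS}, pages 1078--1100, 2019.

\bibitem{LiptonT79}
Richard~J. Lipton and Robert~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.}, 36(2):177--189, 1979.

\bibitem{LuuT26}
Kelvin Luu and Csaba~D. T\'oth.
Geometric $(1+\eps)$-spanners with few crossings.
arXiv:2607.25040, 2026.

\bibitem{NS07}
Giri Narasimhan and Michiel Smid.
\emph{Geometric Spanner Networks}.
Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
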